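\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}{\mathrm{cl}}

\title[Sharp magnetic Lieb--Thirring inequalities]
{Constant potentials and sharp Lieb--Thirring inequalities
for magnetic Schr\"odinger operators on tori and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
{\normalfont\fontsize{8}{10}\selectfont{\bfseries Abstract.}
We find the sharp Lieb--Thirring constant for the magnetic Schr\"odinger
operator on $\T^{d_1}\times\R^{d_2}$, for every flux and every
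$\gamma\ge3/2$, if $d_1=1$ or $\gamma+d_2/2\ge3$. It is the constant given by
constant potentials. This statement fails on $\T^2$ for $\gamma=3/2$, but up
to an absolute factor it holds in all dimensions for all $\gamma\ge1/2$.
For $\gamma=1$ on the circle we find the sharp constant when the flux is within
$\sqrt{15}/16$ of an integer, and determine it to within $3.3\%$ otherwise.
}
\end{quote}

\section{Introduction}\label{sec1}

The Lieb--Thirring inequality~\cite{LT}
\begin{equation}\label{LT}
\sum_n\lambda_n^\gamma\le L_{\gamma,d}\int_{\R^d}V^{\gamma+d/2}dx
\end{equation}
controls the negative eigenvalues $-\lambda_n$ of $-\Delta-V$, $V\ge0$.
For $\gamma\ge3/2$ the sharp constant $L_{\gamma,d}$ is equal to
$$
L^\cl_{\gamma,d}=(2\pi)^{-d}\int_{\R^d}(1-|\xi|^2)_+^\gamma\,d\xi,
$$
see \cite{LT}, \cite{AL} for $d=1$ and \cite{LW} for all $d$. In one dimension
$L_{1/2,1}=1/2$ by \cite{HLT}. Recently Read and Schulz~\cite{RS} proved that
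$L_{1,1}=4/(3\sqrt3\pi)$, and the whole range $1/2<\gamma<3/2$ was settled
in~\cite{OAI}.

On the torus $\T^{d_1}=(\R/2\pi\Z)^{d_1}$ the zero mode of the Laplacian
destroys~\eqref{LT}, and a magnetic flux restores it. Let $d_1\ge1$, $d_2\ge0$,
$d=d_1+d_2$, and
\begin{equation}\label{oper}
\mathcal H=-\Delta_y+(i\nabla_x-A(x))^2-V(x,y)
\quad\text{in }L_2(\T^{d_1}_x\times\R^{d_2}_y),
\end{equation}
where $A=(a_1(x_1),\dots,a_{d_1}(x_{d_1}))$. A gauge transformation replaces
$A$ by the constant vector $\alpha$ of the fluxes
$\alpha_j=\frac1{2\pi}\int_0^{2\pi}a_j\,dx_j$. For $\gamma\ge1/2$ and
$\alpha\notin\Z^{d_1}$ we denote by $L_{\gamma,d_1,d_2}(\alpha)$ the smallest
constant such that
\begin{equation}\label{magn}
\Tr\mathcal H_-^\gamma=\sum_n\lambda_n^\gamma\le
L_{\gamma,d_1,d_2}(\alpha)\int_{\T^{d_1}\times\R^{d_2}}V^{\gamma+d/2}dx\,dy
\end{equation}
for all scalar $V\ge0$. Ilyin, Laptev, Loss and Zelik~\cite[Theorem~6.4]{ILLZ}
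proved that if no $\alpha_j$ is an integer, then for $\gamma\ge1$
\begin{equation}\label{old}
L_{\gamma,d_1,d_2}(\alpha)\le\Bigl(\frac\pi{\sqrt3}\Bigr)^{d_1}
L^\cl_{\gamma,d}\prod_{j=1}^{d_1}K(\alpha_j),
\end{equation}
and that twice this bound holds for $1/2\le\gamma<1$, $d_2\ge1$. Here
$K(\alpha)=1/|\sin2\pi\alpha|$ if $\operatorname{dist}(\alpha,\Z)<1/4$, and
$K(\alpha)=1$ otherwise. For $d_2=0$ Ilyin and Laptev~\cite{IL} lowered
$K(\alpha)$ in the central range of fluxes to a function that stays above
$0.89$. In both papers a factor is lost in every periodic direction, because no
sharp inequality was available on the circle for $\gamma\ge3/2$.

A lower bound comes from constant potentials. We set $L^\cl_{\gamma,0}=1$ and
\begin{equation}\label{Lambda}
\begin{aligned}
R_\gamma(\mu,\alpha)&=\sum_{n\in\Z^{d_1}}(\mu-|n+\alpha|^2)_+^\gamma,\\
\Lambda_{\gamma,d_1,d_2}(\alpha)&=\frac{L^\cl_{\gamma,d_2}}{(2\pi)^{d_1}}\,
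\sup_{\mu>0}\frac{R_{\gamma+d_2/2}(\mu,\alpha)}{\mu^{\gamma+d/2}}\,.
\end{aligned}
\end{equation}
Taking $V=\mu$ for $y$ in a large cube and $V=0$ elsewhere, we see by Dirichlet
bracketing that $L_{\gamma,d_1,d_2}(\alpha)\ge\Lambda_{\gamma,d_1,d_2}(\alpha)$.
Our main result, Theorem~\ref{T:main}, is that
\begin{equation}\label{main}
L_{\gamma,d_1,d_2}(\alpha)=\Lambda_{\gamma,d_1,d_2}(\alpha)
\quad\text{for }\gamma\ge\tfrac32,\ \text{ if }d_1=1
\text{ or }\gamma+\tfrac{d_2}2\ge3.
\end{equation}

In \S\,\ref{sec2} we treat the circle. We show that the Riesz mean of any
potential, as a function of the flux, is a positive superposition of the Riesz
means of constant potentials. The proof combines the quasi-momentum of the Hill
operator with a theorem of Hein\"avaara~\cite{H1} on pairs of Hermitian
matrices. As a result, \eqref{LT} passes from the line to the circle, and for
$\gamma\ge3/2$ nothing is lost. For example, the inequality
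\begin{equation}\label{example}
\sum_n\lambda_n^{3/2}\le\frac{3\sqrt3}{32\pi\alpha}\int_0^{2\pi}V^2dx,
\qquad0<\alpha\le\frac14,
\end{equation}
is sharp.

In \S\,\ref{sec3} we turn to $\gamma=1$ on the circle and prove that for
$0<\alpha\le1/2$
\begin{equation}\label{gamma1}
\frac4{3\sqrt3\pi}\max\Bigl\{1,\frac1{4\alpha}\Bigr\}\le L_{1,1,0}(\alpha)\le
\frac4{3\sqrt3\pi}\max\Bigl\{\frac4{\sqrt{15}},\frac1{4\alpha}\Bigr\}.
\end{equation}
The two sides coincide for $\alpha\le\sqrt{15}/16=0.242\dots$, and their ratio
never exceeds $1.033$. For $\alpha\ge1/4$ the earlier upper bounds exceed the
left-hand side by a factor of at least $1.4$. The proof uses~\cite{RS} and,
for $\alpha>1/4$, the solution of the ovals problem by Suragan~\cite{Sur}.

In \S\,\ref{sec4} we consider the torus of any dimension by means of two trace
inequalities for matrices. The first is due to Kumar and Meka~\cite{KM} and
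gives the sharp constant for $\gamma\ge3$. The second is a multiplicative
counterpart, which we have not found in the literature, and it covers
smaller~$\gamma$.

Finally, in \S\,\ref{sec5} we prove~\eqref{main} and show that in all dimensions
\begin{equation}\label{uniform}
1\le\frac{L_{\gamma,d_1,d_2}(\alpha)}{\Lambda_{\gamma,d_1,d_2}(\alpha)}\le
\begin{cases}3,&\gamma\ge1,\\9,&1/2\le\gamma<1.\end{cases}
\end{equation}
Thus the loss no longer grows with $d_1$, and one non-integer flux is enough.
In view of~\cite{LW} one might expect~\eqref{main} to hold for $\gamma\ge3/2$
in all dimensions. We show that this is false already on $\T^2$.

\section{Proof of the inequality on the circle}\label{sec2}

In this section and the next $d_1=1$, $d_2=0$, and
$$
H_\alpha=\Bigl(i\frac d{dx}-\alpha\Bigr)^2-V
$$
has the eigenvalues $E_1(\alpha)\le E_2(\alpha)\le\dots$. Equivalently,
$H_\alpha=-d^2/dx^2-V$ with the condition $u(x+2\pi)=e^{2\pi i\alpha}u(x)$.
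The eigenvalues depend continuously on $V\in L_1$, so we may assume that $V$ is
smooth.

We use the main theorem of~\cite{H1} for the function $t_+^\gamma$, $\gamma>0$.
It states that for any Hermitian matrices $A$, $B$ of the same size there is a
positive measure $m$ on $\R^2$ such that
\begin{equation}\label{Hein}
\Tr(sA+tB)_+^\gamma=\gamma(\gamma+1)\int_{\R^2}(sa+tb)_+^\gamma\,dm(a,b),
\qquad s,t\in\R.
\end{equation}

\begin{lemma}\label{L:Herglotz}
Let $\gamma>0$, $c\in\R$, let $\sigma$ be a finite positive measure on a
half-line $[E_0,\infty)$, and let
\begin{equation}\label{Nev}
\omega(z)=z+c+\int\frac{1+tz}{t-z}\,d\sigma(t).
\end{equation}
For $\zeta\in\R$ set
$$
\xi_\zeta(E)=1-\frac1\pi\arg\bigl(\omega(E+i0)-\zeta\bigr),\qquad
F(\zeta)=\gamma\int_{-\infty}^0|E|^{\gamma-1}\xi_\zeta(E)\,dE,
$$
where the argument is in $[0,\pi]$. Then there is a positive measure $\nu$ on
$\R$ such that
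\begin{equation}\label{mix}
F(\zeta)=\int(\mu-\zeta)_+^\gamma\,d\nu(\mu),\qquad\zeta\in\R.
\end{equation}
\end{lemma}

\begin{proof}
On $(-\infty,E_0)$ the function $\omega$ is real and increasing, and
$\omega(-\infty)=-\infty$. Hence $\xi_\zeta$ vanishes near $-\infty$ and $F$ is
finite. Since $\omega(E+i0)$ is finite a.e., $\xi_\zeta$ decreases to $0$ a.e.\
as $\zeta\to+\infty$. Therefore $F(+\infty)=0$.

Suppose first that $\sigma$ has finite support, so that
$\omega(z)=z+c'+\sum_js_j^2/(t_j-z)$. We set
$$
D=\operatorname{diag}(t_j),\qquad
M=\begin{pmatrix}-c'&s^T\\s&D\end{pmatrix},\qquad
\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
$$
The Schur complement of $D-E$ in $M+\zeta\Pi-E$ is $\zeta-\omega(E)$. Hence for
a.e.\ $E$ the number of eigenvalues of $M+\zeta\Pi$ below $E$ exceeds that of
$D$ by $\xi_\zeta(E)$, and
$$
F(\zeta)=\Tr(-M-\zeta\Pi)_+^\gamma-\Tr(-D)_+^\gamma.
$$
We apply \eqref{Hein} with $A=-M$, $B=\Pi$. The choice $s=0$, $t=-1$ shows that
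$b\ge0$ for $m$-a.e.\ $(a,b)$. The line $b=0$ contributes a term independent of
$\zeta$. Let $\nu$ be the image of the measure $\gamma(\gamma+1)b^\gamma dm$ on
$\{b>0\}$ under the map $(a,b)\mapsto a/b$. Then \eqref{mix} holds up to an
additive constant. This constant is zero, since both sides vanish at $+\infty$.

In the general case we take finitely supported measures $\sigma_l$ on
$[E_0,\infty)$ that converge weakly to $\sigma$. The corresponding functions
$\omega_l$ converge to $\omega$ off $[E_0,\infty)$. The Poisson integral of
$\xi_\zeta$ is $1-\pi^{-1}\arg(\omega(z)-\zeta)$, and so
$\xi_{\zeta,l}\to\xi_\zeta$ weak-$*$ in $L_\infty(\R)$. If $E'<E_0$ and
$\omega(E')<\zeta$, then $\xi_{\zeta,l}=0$ on $(-\infty,E')$ for all large $l$.
It follows that $F_l(\zeta)\to F(\zeta)$ for every $\zeta$.

The measures $\nu_l$ satisfy $\nu_l([\zeta+1,\infty))\le F_l(\zeta)$, so a
subsequence converges vaguely to a measure $\nu$. For $Z>0$ we have
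$$
\limsup_{l\to\infty}\int_{\mu\ge2Z}\mu^\gamma d\nu_l(\mu)\le2^\gamma F(Z),
$$
and the right-hand side tends to $0$ as $Z\to\infty$. We can therefore pass to
the limit in~\eqref{mix}.
\end{proof}

We recall some facts on the equation $-u''-Vu=zu$, see~\cite{MO}. Let
$\Delta(z)$ be half the trace of its monodromy matrix. This is an entire
function of order $1/2$, and $\Delta(E)\sim\frac12e^{2\pi\sqrt{|E|}}$ as
$E\to-\infty$. The zeros of $\Delta(z)-\cos2\pi\alpha$, counted with
multiplicity, are the $E_j(\alpha)$, and they are simple for $0<\alpha<1/2$.
By Hadamard's theorem, for a fixed $E_*<E_1(0)$
\begin{equation}\label{Had}
\Delta(z)-\cos2\pi\alpha=\bigl(\Delta(E_*)-\cos2\pi\alpha\bigr)
\prod_{j\ge1}\frac{E_j(\alpha)-z}{E_j(\alpha)-E_*}\,,
\end{equation}
where the first factor is positive. Furthermore, $\Delta(z)=\cos2\pi k(z)$,
where the quasi-momentum $k$ maps the upper half-plane $\C_+$ conformally onto
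the first quadrant with vertical slits. It is continuous up to the real axis
and maps $(-\infty,E_1(0))$ onto the positive imaginary half-axis.

\begin{theorem}\label{T:mix}
Let $V$ be smooth and real, and let $\gamma>0$. There is a positive measure
$\nu$, depending only on $V$ and $\gamma$, such that
\begin{equation}\label{identity}
\Tr(H_\alpha)_-^\gamma=\int R_\gamma(\mu,\alpha)\,d\nu(\mu)
\qquad\text{for all }\alpha\in\R.
\end{equation}
\end{theorem}

\begin{proof}
The function $\omega=k^2$ maps $\C_+$ into $\C_+$, it is negative on
$(-\infty,E_1(0))$, and $\omega(E)/E\to1$ as $E\to-\infty$. By the Nevanlinna
representation it has the form~\eqref{Nev}. It does not depend on $\alpha$.

We have $\Delta(z)=\Delta_0(\omega(z))$, where $\Delta_0(w)=\cos2\pi\sqrt w$
corresponds to $V=0$. Writing \eqref{Had} for $\Delta$ and for $\Delta_0$, we get
$$
\prod_{j\ge1}\frac{E_j(\alpha)-z}{E_j(\alpha)-E_*}=
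\prod_{n\in\Z}\frac{(n+\alpha)^2-\omega(z)}{(n+\alpha)^2-\omega(E_*)}\,.
$$
We take the branches of the logarithms in $\C_+$ that vanish at $z=E_*$ and
compare the imaginary parts:
$$
\sum_{j\ge1}\arg\bigl(E_j(\alpha)-z\bigr)=
\sum_{n\in\Z}\arg\bigl((n+\alpha)^2-\omega(z)\bigr).
$$
Here all arguments lie in $(-\pi,0)$, and both series converge uniformly for
bounded $z$. Letting $z$ tend to a real point $E$ that is not an eigenvalue, we
obtain
$$
\#\{j:E_j(\alpha)<E\}=\sum_{n\in\Z}\xi_{(n+\alpha)^2}(E).
$$
Integration against $\gamma|E|^{\gamma-1}dE$ over $E<0$ gives
$\Tr(H_\alpha)_-^\gamma=\sum_nF((n+\alpha)^2)$. It remains to
substitute~\eqref{mix}.
\end{proof}

The next lemma is known, see~\cite{FGL}.

\begin{lemma}\label{L:average}
For $V\ge0$ and $\gamma\ge1/2$
\begin{equation}\label{average}
\int_0^1\Tr(H_\beta)_-^\gamma\,d\beta\le
L_{\gamma,1}\int_0^{2\pi}V^{\gamma+1/2}dx.
\end{equation}
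\end{lemma}

\begin{proof}
The periodic operator on $(0,2\pi l)$ is unitarily equivalent to
$\bigoplus_{j=0}^{l-1}H_{j/l}$. Its eigenvalues interlace with those of the
Dirichlet operator, to which \eqref{LT} applies. Hence
$$
\sum_{j=0}^{l-1}\Tr(H_{j/l})_-^\gamma\le\|V\|_\infty^\gamma+
l\,L_{\gamma,1}\int_0^{2\pi}V^{\gamma+1/2}dx.
$$
We divide by $l$ and let $l\to\infty$.
\end{proof}

\begin{theorem}\label{T:circle}
For $\gamma\ge1/2$ and $\alpha\notin\Z$
$$
\Lambda_{\gamma,1,0}(\alpha)\le L_{\gamma,1,0}(\alpha)\le
\frac{L_{\gamma,1}}{L^\cl_{\gamma,1}}\,\Lambda_{\gamma,1,0}(\alpha).
$$
In particular, $L_{\gamma,1,0}(\alpha)=\Lambda_{\gamma,1,0}(\alpha)$ for
$\gamma\ge3/2$.
\end{theorem}

\begin{proof}
Since $\int_0^1R_\gamma(\mu,\beta)d\beta=2\pi L^\cl_{\gamma,1}\mu_+^{\gamma+1/2}$,
definition~\eqref{Lambda} says that
$$
R_\gamma(\mu,\alpha)\le\frac{\Lambda_{\gamma,1,0}(\alpha)}{L^\cl_{\gamma,1}}
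\int_0^1R_\gamma(\mu,\beta)\,d\beta\qquad\text{for all }\mu.
$$
We integrate this against $\nu$, use \eqref{identity} on both sides, and then
apply~\eqref{average}.
\end{proof}

To evaluate the supremum in \eqref{Lambda} we use the bound
\begin{equation}\label{Jensen}
R_\gamma(\mu,\alpha)\le\int_{\R^{d_1}}
\Bigl(\mu+\frac{d_1}{12}-|\xi|^2\Bigr)_+^\gamma d\xi,\qquad\gamma\ge1.
\end{equation}
It follows from Jensen's inequality, because the mean of $|\xi|^2$ over the unit
cube centred at $n+\alpha$ is $|n+\alpha|^2+d_1/12$.

\begin{corollary}\label{C:explicit}
The constant in \eqref{example} is sharp, and
$L_{3/2,1,0}(1/2)=3\sqrt3/(8\pi)$. In both cases equality holds for
$V=4\alpha^2$.
\end{corollary}

\begin{proof}
Let $\alpha=1/2$. For $\mu\le9/4$ the ratio $R_{3/2}/\mu^2$ equals
$2(\mu-1/4)_+^{3/2}/\mu^2$, and its maximum is $3\sqrt3/4$, at $\mu=1$. For
$\mu\ge9/4$ it is at most $\frac{3\pi}8(28/27)^2<3\sqrt3/4$ by~\eqref{Jensen}.

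If $0<\alpha\le1/4$, then $|n+\alpha|\ge\alpha|4n+1|$, and $|4n+1|$ runs once
through the odd positive integers. Hence
$$
R_{3/2}(\mu,\alpha)\le4\alpha^3R_{3/2}\Bigl(\frac\mu{4\alpha^2},\frac12\Bigr)
\le\frac{3\sqrt3}{16\alpha}\,\mu^2,
$$
with equality at $\mu=4\alpha^2$.
\end{proof}

\section{Negative trace on the circle}\label{sec3}

We now take $\gamma=1$ and write
$$
\ell=L_{1,1}=\frac4{3\sqrt3\pi},\qquad J=\int_0^{2\pi}V^{3/2}dx,\qquad
S_N(\alpha)=-\sum_{j=1}^NE_j(\alpha).
$$
We have to estimate $S_N$ for every $N$. This function is even and
$1$-periodic, so we assume that $0<\alpha\le1/2$.

\begin{lemma}\label{L:mono}
The function $(-1)^NS_N$ is increasing on $[0,1/2]$.
\end{lemma}

\begin{proof}
Let $0<\alpha<1/2$. Differentiating $\Delta(E_j)=\cos2\pi\alpha$, we find
$$
S_N'(\alpha)=2\pi\sin(2\pi\alpha)\sum_{j\le N}\frac1{\Delta'(E_j)}\,.
$$
By~\eqref{Had}, $\Delta(z)-\cos2\pi\alpha=g(z)^{-1}\prod_{j\le N}(E_j-z)$, where
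$g$ is a positive multiple of $\prod_{j>N}(E_j-E_*)/(E_j-z)$. Therefore the sum
above is $(-1)^N$ times the divided difference $g[E_1,\dots,E_N]$. This divided
difference is positive, since $g$ and all its derivatives are positive on
$(-\infty,E_{N+1})$.
\end{proof}

\begin{lemma}\label{L:twist}
Let $\tau_N$ be the sum of the $N$ smallest numbers $(n+\alpha)^2$, $n\in\Z$.
Let $v=1/12-\alpha^2$ for $\alpha\le1/4$, and $v=1/12$ otherwise. Then
$$
S_N(\alpha)\le\Bigl(1+\frac{Nv}{\tau_N}\Bigr)^{1/2}\ell J.
$$
\end{lemma}

\begin{proof}
By the variational principle for orthonormal periodic families,
$G(\beta)=S_N(\beta)+N\beta^2$ is a supremum of affine functions of $\beta$.
Thus $G$ is convex and even. Hence
$G(\alpha)\le\int_{\alpha-1/2}^{\alpha+1/2}G\,d\beta$, and for $\alpha\le1/4$ also
$G(\alpha)\le G(1/4)\le2\int_0^{1/2}G\,d\beta$. Together with \eqref{average}
this gives
$$
S_N(\alpha)\le\int_0^1S_N(\beta)\,d\beta+Nv\le\ell J+Nv.
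$$
For $0<\theta<1$ the operator $H_\alpha$ is a convex combination, with weights
$\theta$ and $1-\theta$, of the operators with potentials $V/\theta$ and $0$.
Applying the last bound to $V/\theta$, we get
$$
S_N(\alpha)\le\theta^{-1/2}\ell J+\theta Nv-(1-\theta)\tau_N.
$$
It remains to take $\theta=\tau_N/(\tau_N+Nv)$.
\end{proof}

For $N=1,2$ we use the change of variable of Benguria and Loss~\cite{BL}. The
case $N=1$ is known, see \cite{DELL}, \cite{NS}. The case $N=2$ is a
reformulation of the theorem of Suragan~\cite{Sur}: on a closed curve in $\R^n$
with length $l$ and curvature $\kappa$ one has
$-d^2/ds^2+\kappa^2\ge4\pi^2/l^2$.

\begin{lemma}\label{L:two}
We have $S_1(\alpha)\le\max\{1,1/(4\alpha)\}\,\ell J$ and $S_2(\alpha)\le\ell J$.
\end{lemma}

\begin{proof}
Let $u=(u_1,\dots,u_N)$ be an orthonormal family with
$u(x+2\pi)=e^{2\pi i\alpha}u(x)$, and let $\rho=|u|^2$. Since
$V\rho-\beta^2\rho^3\le\frac\pi{2\beta}\ell V^{3/2}$, it is enough to prove
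\begin{equation}\label{kinetic}
\int_0^{2\pi}|u'|^2dx\ge\beta^2\int_0^{2\pi}\rho^3dx
\end{equation}
with $\beta=\min\{2\pi\alpha,\pi/2\}$ for $N=1$, and $\beta=\pi/2$ for $N=2$.
By approximation we may assume that $u$ is smooth and $\rho>0$. In the variable
$s=\int_0^x\rho\in[0,N]$ we have $\int\rho^3dx=\int\rho^2ds$.

For $N=1$ we write $u=\sqrt\rho\,e^{i\phi}$. The increment $\delta$ of $\phi$ over
the period satisfies $|\delta|\ge2\pi\alpha\ge\beta$. The function
$w=\rho e^{2i\beta\phi/\delta}$ satisfies $w(1)=e^{2i\beta}w(0)$ with
$2\beta\le\pi$. Expanding it in a Fourier series, we obtain
$$
\int_0^{2\pi}|u'|^2dx=\frac14\int_0^1(\rho_s^2+4\rho^2\phi_s^2)\,ds\ge
\frac14\int_0^1|w_s|^2ds\ge\beta^2\int_0^1\rho^2ds.
$$

For $N=2$ the unit vector
$$
e=\rho^{-1}\bigl(2\operatorname{Re}\bar u_1u_2,\
2\operatorname{Im}\bar u_1u_2,\ |u_1|^2-|u_2|^2\bigr)
$$
is periodic, and $\int_0^2e\,ds=0$ by orthonormality. Thus $e$ is the unit
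tangent of a closed curve of length $2$, with $\kappa=|e_s|$. Since
$|u'|^2\ge|(\sqrt\rho)'|^2+\rho|e'|^2/4$, the theorem of~\cite{Sur} gives
$$
\int_0^{2\pi}|u'|^2dx\ge\frac14\int_0^2(\rho_s^2+\kappa^2\rho^2)\,ds\ge
\frac{\pi^2}4\int_0^2\rho^2ds.\qedhere
$$
\end{proof}

\begin{theorem}\label{T:trace}
Inequalities \eqref{gamma1} hold. In particular,
$$
L_{1,1,0}(\alpha)=\frac1{3\sqrt3\,\pi\alpha}\qquad\text{for }
0<\alpha\le\frac{\sqrt{15}}{16}\,.
$$
\end{theorem}

\begin{proof}
The potential $V=3\alpha^2$ gives $L_{1,1,0}(\alpha)\ge\ell/(4\alpha)$.
Potentials concentrated on a short arc give $L_{1,1,0}(\alpha)\ge L_{1,1}=\ell$.

For the upper bound, the cases $N=1,2$ are covered by Lemma~\ref{L:two}.
For $N\ge4$ we have $\tau_N\ge(N^3-N)/12$, and therefore
$$
1+\frac{Nv}{\tau_N}\le\frac{N^2}{N^2-1}\le\frac{16}{15}\,.
$$
For $N=3$ and $\alpha\le1/4$ we have $\tau_3=2+3\alpha^2$ and
$1+3v/\tau_3=9/(8+12\alpha^2)$. This is less than $(4\alpha)^{-2}$ if
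$\alpha\le1/5$, and less than $16/15$ if $\alpha\ge1/5$. Finally, for $N=3$ and
$\alpha>1/4$ we use $S_3(\alpha)\le S_3(1/4)$ from Lemma~\ref{L:mono}.
\end{proof}

\begin{remark}\label{R:open}
For $\alpha\le1/4$ the result of~\cite{Sur} is not needed, since
Lemmas~\ref{L:mono} and~\ref{L:twist} give
$S_2(\alpha)\le S_2(1/4)\le4\ell J/\sqrt{15}$. We expect the lower bound in
\eqref{gamma1} to be the sharp constant for all $\alpha$. We have not proved
this: what is missing is the case $N\ge3$, $\alpha>\sqrt{15}/16$.
\end{remark}

\section{Inequalities on the torus}\label{sec4}

\subsection*{Trace inequalities for matrices}

Part (a) of the next lemma is contained in \cite[Theorem~9]{KM}; its analogue
for the free convolution is in~\cite{H2}. We include a short proof by truncation
of the spectra, because the same argument gives part~(b).

\begin{lemma}\label{L:matrix}
Let $A=\sum_ia_iP_i$ and $B=\sum_jb_jQ_j$ be the spectral decompositions of two
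Hermitian matrices, and let $p_{ij}=\Tr P_iQ_j$.

{\rm(a)} For $\gamma\ge3$
\begin{equation}\label{add}
\Tr(A-B)_+^\gamma\le\sum_{i,j}p_{ij}(a_i-b_j)_+^\gamma.
\end{equation}

{\rm(b)} If $A\ge0$, $B>0$, $\gamma>0$, and $w(g)=(1-g)^2g^{-2}$, then
\begin{equation}\label{mult}
\int_0^1\Tr(gA-B)_+^\gamma\,w(g)\,dg\le
\sum_{i,j}p_{ij}\int_0^1(ga_i-b_j)_+^\gamma\,w(g)\,dg.
\end{equation}
\end{lemma}

\begin{proof}
We set $A_t=\min(A,t)$, $B_t=\min(B,t)$, and denote by $P$ and $Q$ the spectral
projections of $A$ and $B$ for $(t,\infty)$. If $t$ is not an eigenvalue of $A$
or $B$, then $dA_t/dt=P$ and $dB_t/dt=Q$. Also, $A_tP=tP$.

(a) The matrix $X_t=A_t-B_t$ is continuous in $t$, vanishes near $-\infty$ and
equals $A-B$ near $+\infty$. Since $X_tP=(t-B)_+P$, we have
$$
\frac d{dt}\Tr(X_t)_+^3=3\Tr(X_t)_+^2(P-Q)\le3\Tr X_t^2P=
3\sum_{i,j:\,a_i>t}p_{ij}(t-b_j)_+^2.
$$
Integration in $t$ gives \eqref{add} for $\gamma=3$. For $\gamma>3$ we replace
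$B$ by $B+\lambda$ and integrate against $\lambda^{\gamma-4}d\lambda$ over
$\lambda>0$.

(b) By continuity we may assume that $A>0$. Let
$$
\Phi(s)=\int_1^{\max(s,1)}(1-r^{-1})^2dr=\int_0^1\mathbf 1_{\{gs>1\}}\,w(g)\,dg,
$$
so that $0\le s\Phi'(s)\le s+s^{-1}-2$ for $s>0$. The matrix
$K_t=A_t^{1/2}B_t^{-1}A_t^{1/2}$ is the identity for small $t>0$, and it equals
$K=A^{1/2}B^{-1}A^{1/2}$ for large $t$. We have
$$
\frac{dK_t}{dt}=\frac{PK_t+K_tP}{2t}-\frac{A_t^{1/2}QA_t^{1/2}}{t^2}\,,
$$
and therefore
$$
\begin{aligned}
\frac d{dt}\Tr\Phi(K_t)&\le\frac1t\Tr PK_t\Phi'(K_t)\le
\frac1t\Tr P(K_t+K_t^{-1}-2)\\
&=\frac1t\Tr P(tB_t^{-1}+t^{-1}B_t-2)=
\sum_{i,j:\,a_i>t}p_{ij}\frac d{dt}\Phi(t/b_j).
\end{aligned}
$$
Integration in $t$ gives $\Tr\Phi(K)\le\sum p_{ij}\Phi(a_i/b_j)$. The number of
eigenvalues of $gK$ above $1$ is the number $n_+(gA-B)$ of positive eigenvalues
of $gA-B$. Thus
$$
\int_0^1n_+(gA-B)\,w(g)\,dg\le
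\sum_{i,j}p_{ij}\int_0^1\mathbf 1_{\{ga_i>b_j\}}\,w(g)\,dg.
$$
We replace $B$ by $B+\lambda$ and integrate against
$\gamma\lambda^{\gamma-1}d\lambda$ over $\lambda>0$.
\end{proof}

\subsection*{Magnetic Schr\"odinger operator on $\T^{d_1}$}

\begin{theorem}\label{T:torus}
Let $\alpha\notin\Z^{d_1}$, $T=(i\nabla-\alpha)^2$ and $q=\gamma+d_1/2$.
If $\gamma\ge3$ and $0\le V\in L_q(\T^{d_1})$, then
\begin{equation}\label{phase}
\Tr(T-V)_-^\gamma\le\frac1{(2\pi)^{d_1}}\int_{\T^{d_1}}R_\gamma(V(x),\alpha)\,dx,
\end{equation}
and hence $L_{\gamma,d_1,0}(\alpha)=\Lambda_{\gamma,d_1,0}(\alpha)$.
If $\gamma\ge1/2$ and $q>1$, then
\begin{equation}\label{factor}
L_{\gamma,d_1,0}(\alpha)\le c_\gamma\,\frac{q^2}{q^2-1}\,
\Lambda_{\gamma,d_1,0}(\alpha),
\end{equation}
where $c_\gamma=3e^3/32$ for $\gamma\ge1$ and $c_\gamma=2e^3/9$ for $\gamma<1$.
\end{theorem}

\begin{proof}
By monotone convergence and the min-max principle we may assume that $V$ takes
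finitely many values $a_i\ge0$ on sets $\Omega_i$. We fix $b>\max a_i$ and set
$B=\min(T,b)$, so that $0<B\le T$. The finite-dimensional space spanned by the
functions $\mathbf 1_{\Omega_i}e^{inx}$ with $|n+\alpha|^2<b$ contains the range
of $b-B$. It is therefore invariant under both $V$ and $B$. On its orthogonal
complement $B-gV>0$ for $g\le1$.

We apply Lemma~\ref{L:matrix} on this space with $A=V$. The eigenvalue $b$ of
$B$ contributes nothing to the right-hand sides. The other eigenspaces are
spanned by exponentials, so for them
$p_{ij}=(2\pi)^{-d_1}|\Omega_i|\operatorname{rank}Q_j$. Hence \eqref{add}
gives~\eqref{phase}.

Let $S(g)=\Tr(T-gV)_-^\gamma$ and
$I=\Lambda_{\gamma,d_1,0}(\alpha)\int V^qdx$. In the same way \eqref{mult} gives
$$
\int_0^1S(g)w(g)\,dg\le I\int_0^1g^qw(g)\,dg=\frac{2I}{q(q^2-1)}\,.
$$
For $g=e^{-r}$ we have $gw(g)=4\sinh^2(r/2)\ge r^2$. Therefore for every $Y>0$
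$$
\int_0^YS(e^{-r})\,r^2dr\le\frac{2I}{q(q^2-1)}\,.
$$
The function $S$ is non-decreasing, so the left-hand side is at least
$\frac13Y^3S(e^{-Y})$, and we take $Y=3/q$. If $\gamma\ge1$, then $S$ is also
convex. By Jensen's inequality the left-hand side is then at least
$\frac13Y^3S(e^{-3Y/4})$, and we take $Y=4/q$. In both cases we obtain
$$
S(e^{-3/q})\le e^{-3}c_\gamma\frac{q^2}{q^2-1}\,I.
$$
Replacing $V$ by $e^{3/q}V$ gives~\eqref{factor}.
\end{proof}

\section{Lieb--Thirring constants on cylinders}\label{sec5}

\subsection*{Sharp constants in $\T^{d_1}\times\R^{d_2}$}

For a potential $W\ge0$ on the line whose values are compact operators it is
known that
\begin{equation}\label{opLT}
\Tr\Bigl(-\frac{d^2}{dy^2}-W\Bigr)_-^\gamma\le
r_\gamma L^\cl_{\gamma,1}\int_\R\Tr W(y)^{\gamma+1/2}dy.
\end{equation}
Here $r_\gamma=1$ for $\gamma\ge3/2$ by \cite{LW}, $r_\gamma=2/\sqrt3$ for
$1\le\gamma<3/2$ by \cite{RS} and the argument of~\cite{AL}, and $r_\gamma=2$ for
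$1/2\le\gamma<1$ by \cite{HLW}.

\begin{theorem}\label{T:main}
Let $d_1\ge1$, $d_2\ge0$ and $\alpha\notin\Z^{d_1}$. Suppose that
$\gamma\ge3/2$, and that $d_1=1$ or $\gamma+d_2/2\ge3$. Then the sharp constant
in \eqref{magn} is
$$
L_{\gamma,d_1,d_2}(\alpha)=\frac{L^\cl_{\gamma,d_2}}{(2\pi)^{d_1}}\,
\sup_{\mu>0}\ \mu^{-\gamma-d/2}\sum_{n\in\Z^{d_1}}
\bigl(\mu-|n+\alpha|^2\bigr)_+^{\gamma+d_2/2}.
$$
For all $\gamma\ge1/2$ and all $d_1$, $d_2$ the bounds \eqref{uniform} hold.
\end{theorem}

\begin{proof}
It is enough to consider smooth $V$ with compact support. We use the lifting
argument of~\cite{LW} in the variables $y$ only, so that the remaining problem
on the torus is scalar. Let $d_2\ge1$ and $y=(y_1,y')$. Then
$$
\mathcal H\ge-\partial_{y_1}^2-W(y_1),\qquad
W(y_1)=\bigl(-\Delta_{y'}+T-V(\cdot,y_1,\cdot)\bigr)_-.
$$
We apply \eqref{opLT} and repeat this step for $y_2,\dots,y_{d_2}$. With
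$\gamma'=\gamma+d_2/2$ and
$\prod_{l=0}^{d_2-1}L^\cl_{\gamma+l/2,1}=L^\cl_{\gamma,d_2}$ we obtain
\begin{equation}\label{lift}
L_{\gamma,d_1,d_2}(\alpha)\le r\,L^\cl_{\gamma,d_2}L_{\gamma',d_1,0}(\alpha),
\qquad r=\prod_{l=0}^{d_2-1}r_{\gamma+l/2}.
\end{equation}
For $d_2=0$ this holds trivially with $r=1$. On the other hand,
$\Lambda_{\gamma,d_1,d_2}=L^\cl_{\gamma,d_2}\Lambda_{\gamma',d_1,0}$
by~\eqref{Lambda}. If $\gamma\ge3/2$, then $r=1$, and the first statement follows
from Theorems~\ref{T:circle} and~\ref{T:torus}.

In general $r\le2/\sqrt3$ for $\gamma\ge1$, and $r\le4/\sqrt3$ for $\gamma<1$.
If $\gamma'\ge1$, then
$L_{\gamma',d_1,0}\le\frac18e^3\Lambda_{\gamma',d_1,0}$. This follows from
Theorem~\ref{T:circle} for $d_1=1$, and from \eqref{factor} with $q\ge2$ for
$d_1\ge2$. Since $e^3/(4\sqrt3)<3$, we get \eqref{uniform} in this case.
If $\gamma'<1$, then $d_2=0$. The ratio in \eqref{uniform} is then at most $2$
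for $d_1=1$, and at most $2e^3/5<9$ for $d_1\ge2$, where $q\ge3/2$.
\end{proof}

For $\gamma<3/2$ and $d_1=d_2=1$ we combine \eqref{lift} with
Theorem~\ref{T:trace} and Corollary~\ref{C:explicit}.

\begin{corollary}\label{C:cylinder}
On the cylinder $\T^1\times\R$ with flux $\alpha=1/2$
$$
\sum_n\lambda_n^{1/2}\le\frac8{9\sqrt5\,\pi}\int V^{3/2}dx\,dy,\qquad
\sum_n\lambda_n\le\frac1{2\pi^2}\int V^2dx\,dy.
$$
\end{corollary}

These constants are $0.126\dots$ and $0.050\dots$, against $0.192\dots$ and
$0.072\dots$ in~\cite{ILLZ}. We do not claim that they are sharp. Note also that
in low dimensions the uniform bound \eqref{uniform} can be weaker
than~\eqref{old}.

\subsection*{A counterexample on $\T^2$}

The next result shows that the condition on the dimensions in \eqref{main}
cannot be dropped.

\begin{theorem}\label{T:counter}
For $\alpha=(1/6,1/2)$ we have
$L_{3/2,2,0}(\alpha)>\Lambda_{3/2,2,0}(\alpha)$.
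\end{theorem}

\begin{proof}
We first find the best constant potential. We have
$$
|n+\alpha|^2=\frac23\Bigl(j+\frac5{12}\Bigr),\qquad
j=\frac{n_1(3n_1+1)}2+\frac{3n_2(n_2+1)}2\,.
$$
The value $j$ is taken $2m_j$ times, where $m_5=2$, $m_6=0$, and $m_j=1$ for the
other $j=0,\dots,9$. We set $z=t+5/12$ and $\mu=2z/3$. Then
$$
\frac{R_{3/2}(\mu,\alpha)}{\mu^{5/2}}=3\varphi(t),\qquad
\varphi(t)=z^{-5/2}\sum_{j\ge0}m_j(t-j)_+^{3/2}.
$$
On $t\le1$ the maximum of $\varphi$ is $\varphi(5/8)=0.4461\dots$. We check that
$\varphi<0.445$ for $t\ge1$.

For $1<t\le2$ the derivative $\varphi'$ has the sign of
$$
(t-1)\Bigl(\frac{25}8-t\Bigr)^2-t\Bigl(t-\frac58\Bigr)^2=
-6\Bigl(t-\frac{25}{24}\Bigr)\Bigl(t-\frac{25}{16}\Bigr).
$$
Hence $\varphi\le\max\{\varphi(1),\varphi(25/16)\}<0.432$ there.

By convexity $\sum_{j\ge0}(t-j)_+^{3/2}\le\frac25(z+\frac1{12})^{5/2}$. For
$2\le t\le5$ this gives $\varphi\le\frac25(30/29)^{5/2}<0.436$.

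For $5\le t\le10$ there is the additional term
$$
(t-5)^{3/2}-(t-6)_+^{3/2}\le\frac32(t-5)^{1/2}\le
\frac34\Bigl(\frac{12}{65}\Bigr)^{1/2}z,
$$
and so $\varphi\le\frac25(66/65)^{5/2}+\frac34(12/65)^2<0.442$.

For $t\ge10$ inequality \eqref{Jensen} gives
$\varphi\le\frac{2\pi}{15}(1.024)^{5/2}<0.445$.

Thus the supremum in \eqref{Lambda} is attained at $t=5/8$, that is, at
$\mu_0=25/36$. Now let $V=\mu_0+\varepsilon\cos x_1$ with small $\varepsilon$.
The variables separate, and there is one negative eigenvalue $-\lambda$, of
multiplicity two. Second-order perturbation theory gives
$$
\lambda=\frac5{12}+\frac{\varepsilon^2}4
\Bigl(\frac1{1+2\alpha_1}+\frac1{1-2\alpha_1}\Bigr)+o(\varepsilon^2)=
\frac5{12}+\frac9{16}\varepsilon^2+o(\varepsilon^2).
$$
Relative to $\varepsilon=0$, the sum $\sum\lambda_n^{3/2}$ is multiplied by
$1+\frac{81}{40}\varepsilon^2+o(\varepsilon^2)$, while $\int V^{5/2}dx$ is
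multiplied by $1+\frac{243}{125}\varepsilon^2+o(\varepsilon^2)$. Since
$81/40>243/125$, the potential $V$ gives a larger ratio than any constant.
\end{proof}

\begin{remark}
Let $\gamma_*$ be the infimum of the $\gamma_0$ such that
$L_{\gamma,d_1,0}(\alpha)=\Lambda_{\gamma,d_1,0}(\alpha)$ for all
$\gamma\ge\gamma_0$, all $d_1$ and all $\alpha\notin\Z^{d_1}$.
Theorems~\ref{T:main} and~\ref{T:counter} give $3/2\le\gamma_*\le3$. We do not
know the value of~$\gamma_*$.
\end{remark}

\end{document}
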